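# Optimal yield and minimal time for producing Bose condensates from optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest pure Bose condensate that closed, number-conserving dynamics can extract from a partially filled optical lattice. It is fixed by the entropy and by the number of usable levels per site, and there is no critical entropy per particle. We construct a local protocol that attains this yield and prove that it works directly from the Schrödinger equation. Its duration is proportional to the side of the lattice, which is the optimal order.

---

Laser cooling in a three-dimensional optical lattice leaves atoms cold but randomly placed. Olshanii and Weiss [1] asked which such ensembles can become a Bose–Einstein condensate (BEC) without evaporation. They showed that adiabatic release succeeds when the entropy per particle $s$ is below $s^\star=1.284$ for a box, or $3.602$ for a harmonic trap. The condensate fraction is then $1-s/s^\star$. This argument assumes thermal equilibrium throughout the release and gives no time scale. The same assumption underlies later lattice thermodynamics [2] and the use of dimples to raise the threshold [3]. Other routes remove entropy with light [4], by measurement and sorting [5], or by discarding atoms [6]. On the rigorous side, equilibrium condensation of the dilute gas has recently been established [7]. Condensate formation has been proved for kinetic equations [8] and in a mean-field limit with a radiation field [9]. Condensed states can also be prepared in linear depth by a circuit that uses local environments and gathers all atoms on one site [10].

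In this paper we answer the question of Ref. [1] for a closed system, with no assumption of thermalization. The lattice stays on and keeps the entropy, while stimulated emission moves atoms into a single trap orbital. We determine the optimal yield and the optimal order of the time. The emission mechanism is that of de Vega, Porras and Cirac [11], since realized experimentally [12]. The yield is an instance of the entropy bound on ergotropy [13], with atom number in place of energy. What is new is that local dynamics, starting from an empty trap, reaches this bound and delivers it into one macroscopic orbital in linear time.

We consider $M=L^3$ sites. Each is empty or holds one atom in one of $d$ levels, vibrational or internal. Initially the sites are independent mixtures of these $d+1$ states, with known probabilities that may vary from site to site. This includes the flat and harmonic-envelope lattices of Ref. [1] with a truncated vibrational ladder; the full ladder is treated at the end. The mean atom number is $N$ and the entropy is $S$.

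Atoms in a second internal state move in a trap, which is initially empty. As in Ref. [1], they form an ideal gas. The trap has one orbital at each site and one on each link between neighboring sites. We group the sites into identical rectangular cells of $k$ sites, each labeled by a corner $x$. A *local protocol* is a Hamiltonian

$$
H(t)=H_t+H_l+\sum_x\big(T_x^\dagger b_x+T_xb_x^\dagger\big),\qquad H_t=\sum_{\mu\mu'}h_{\mu\mu'}b_\mu^\dagger b_{\mu'} . \tag{1}
$$

Here $h$ connects neighboring orbitals, $T_x$ removes one atom from cell $x$, and $H_l$ is a sum of number-conserving terms on single cells or adjacent pairs of cells. All couplings may depend on time and are at most of order one, and $\hbar=1$. Let $K$ count the atoms in one chosen trap orbital and $C$ those in all the others. We call the condensate pure if $\langle C\rangle\ll M$.

A site with mean occupation $\rho$ has entropy at most

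$$
\Gamma_d(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)+\rho\ln d .
$$

Let $\rho_d$ be the inverse of $\Gamma_d$ on $[0,d/(d+1)]$, and define

$$
K^\star=N-M\rho_d(S/M). \tag{2}
$$

We will prove three statements.

**(a)** Every number-conserving unitary evolution that ends with $\langle C\rangle\le\varepsilon M$ has $\langle K\rangle\le K^\star+\delta M$, where $\delta\to0$ as $\varepsilon\to0$ and $L\to\infty$.

**(b)** For every $\varepsilon>0$ and $d$ there are constants $k$ and $A$ with the following property. For all $L\ge A$ and all initial ensembles, some local protocol of duration at most $AL$ ends with $\langle K\rangle\ge K^\star-\varepsilon M$ and $\langle C\rangle\le\varepsilon M$.

**(c)** Under any local protocol, every orbital has $\langle K\rangle\le A'(1+t+\ln M)^3$ at time $t$, with $A'$ independent of $L$. A macroscopic condensate therefore needs a time at least of order $L$.

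*Lattice: entropy capacity.* Since $\Gamma_d''\le-4$,

$$
\Gamma_d(\rho')-\Gamma_d(\rho)\ge2(\rho'-\rho)^2,\qquad 0\le\rho\le\rho'\le\tfrac{d}{d+1}. \tag{3}
$$

Suppose that $M\rho$ atoms remain in the lattice on average. The chosen orbital carries entropy at most $\ln(M+1)$. The other trap orbitals, fewer than $4M$, hold at most $\varepsilon M$ atoms on average. Entropy conservation, subadditivity and concavity give $S/M\le\Gamma_d(\rho)+2\delta^2$, where

$$
2\delta^2=\frac{\ln(M+1)}{M}+(4+\varepsilon)\ln\Big(1+\frac\varepsilon4\Big)+\varepsilon\ln\frac4\varepsilon .
$$

By Eq. (3), $\rho\ge\rho_d(S/M)-\delta$. Since $\langle K\rangle\le N-M\rho$, this proves (a).

*Single cell: sorting.* A configuration $u$ of a cell has probability $p_u$ and $N_u$ atoms. The *yield* of a permutation $\pi$ of the configurations is $\sum_up_u(N_u-N_{\pi u})$. Let $S_c$ be the entropy of the cell. The usual compression argument [13,14] shows that, for $k$ large depending only on $\varepsilon$ and $d$, some permutation has

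$$
\sum_up_uN_{\pi u}\le k\,[\rho_d(S_c/k)+2\varepsilon]. \tag{4}
$$

To see this, set $j=\lceil k(\rho_d(S_c/k)+\varepsilon)\rceil$. If $j/k>d/(d+1)$, average over all permutations, which leaves $kd/(d+1)<j$ atoms. Otherwise, by Eq. (3), the number of $j$-atom configurations is

$$
\binom kj d^j\ge\frac{e^{k\Gamma_d(j/k)}}{k+1}\ge\frac{e^{S_c+2\varepsilon^2k}}{k+1}.
$$

The variance of $\ln p_u$ is $O(k)$, uniformly in the site probabilities. By Chebyshev's inequality, at most $e^{S_c+k^{2/3}}$ configurations carry all but $O(k^{-1/3})$ of the probability. Sending them to $j$-atom configurations gives Eq. (4).

Call a pair of configurations $(e,g)$ with $N_e=N_g+1$ a *transition*. Transitions connect all $D=(d+1)^k$ configurations. Every permutation is therefore a product of at most $P(k,d)$ transpositions of transitions.

A positive yield also forces some transition to be inverted. Suppose that $p_e-p_g\le\gamma$ for all transitions, with $\gamma\ge0$. Then $p_u-p_v\le k\gamma$ whenever $N_u>N_v$. The yield is the sum over $1\le j\le k$ of the probability of the set $\{N_u\ge j\}$ minus that of its preimage under $\pi$. The two sets have equal size, so

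$$
\text{yield}\le k^2D\gamma . \tag{5}
$$

*Trap: an isolated flat orbital.* Confine the trap to a cube of side $\ell$ with $V=\ell^3$ sites. Writing $|xx'\rangle$ for a link orbital, take

$$
h=\sum_{\text{links}}\Big[|xx'\rangle\big(\langle x|-\langle x'|\big)+\text{h.c.}\Big].
$$

On the site orbitals, $h^2$ is the lattice Laplacian with reflecting walls. Hence the flat orbital $\varphi=V^{-1/2}\sum_x|x\rangle$ obeys $h\varphi=0$. The vectors $\chi_x=|x\rangle-V^{-1/2}\varphi$ lie in the spectral subspace $|h|\ge\Delta=2/\ell$, because $2\sin(\pi/2\ell)\ge2/\ell$. The use of a Dirac dispersion to obtain a gap of order $1/\ell$ is borrowed from quantum search [15].

Until we turn to (c), $K$ counts the atoms in $\varphi$. Let $c_x$ and $q_x$ annihilate an atom in $\chi_x$ and $h^{-1}\chi_x$, respectively. Then $b_x=\beta+c_x$, where $\beta=V^{-1}\sum_xb_x$ is summed over all sites of the cube, and

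$$
\begin{gathered}
\beta^\dagger\beta=K/V,\qquad [H_t,\beta]=0,\qquad[H_t,q_x]=-c_x,\\
\sum_xq_x^\dagger q_x\le C/\Delta^2,\qquad [q_x,b_{x'}^\dagger]=G_{xx'},\qquad\|G\|\le1/\Delta .
\end{gathered}\tag{6}
$$

The cube can be doubled exactly in time $3\pi\ell$. Let $f$ be a real unit combination of $|x\rangle$ and $|x'\rangle$. The term $|xx'\rangle\langle f|+\text{h.c.}$, applied for a time $\pi$, reflects $f$. Such a reflection can swap two site amplitudes or split one evenly. Along each row, $\ell-1$ layers of swaps carry amplitude $i=0,\dots,\ell-1$ to position $2i$, the outermost starting first. One layer of splittings then fills the gaps. Repeating this along the three axes maps $\varphi$ to the flat orbital of the doubled cube and preserves $K$ and $C$.

*Empty trap: slow sweep.* Choose one transition in each of the $m$ cells of the cube, with $\kappa_0=\sum_x(p_e-p_g)\ge0$. Put $\sigma_x=|g\rangle\langle e|$, $Z_x=|e\rangle\langle e|-|g\rangle\langle g|$ and $I_z=\frac12\sum_xZ_x$. For $0\le t\le t_0$ apply

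$$
H=H_t+\Omega_0\Big[-\cos\frac{\pi t}{t_0}\,I_z+\sin\frac{\pi t}{t_0}\sum_x\big(\sigma_x^\dagger b_x+\text{h.c.}\big)\Big].
$$

The terms with $c_x^\dagger$ take a state with $C=0$ to states with one noncondensed atom, whose energy has modulus at least $\Delta$. One integration by parts in Duhamel's formula therefore shows that their effect vanishes as $\Omega_0\to0$ at fixed $\Omega_0t_0$.

What remains is a swept Tavis–Cummings model [16]. It conserves the total pseudospin $I$ of the cells that are in $e$ or $g$, and also $K+I_z=m_0$. At fixed $I$ the Hamiltonian is tridiagonal in $K=0,\dots,I+m_0$. Its off-diagonal entries are nonzero inside the time interval and its diagonal entries are distinct at both ends, so its spectrum is always simple. For large $\Omega_0t_0$, the finite-dimensional adiabatic theorem carries the initial ground state $K=0$ to the final one,

$$
K=I+m_0=\max(2m_0,0)+(I-|m_0|).
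$$

In any initial configuration $\langle I(I+1)\rangle\le m_0^2+m/2$, so $\langle(I-|m_0|)^2\rangle\le m/2$. Over the ensemble, $2m_0$ has mean $\kappa_0$ and variance at most $m$. With $\Theta=K+C$, a sufficiently slow sweep thus gives

$$
\langle(\Theta-\kappa_0)^2\rangle\le4m,\qquad\langle C\rangle\le1 . \tag{7}
$$

The time required depends only on the size of the cube.

*Occupied trap: leakage.* Once a condensate exists, it can serve as a phase reference [17] for ordinary $\pi$ pulses. In this and the next two sections we assume the following, for some $y>0$:

- Each cell has a list of at most $P$ transitions whose transpositions compose to a permutation of yield $y_x\ge y$.
- Each cell has some transition with $p_e-p_g\ge y$.

The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $k$, $P$ and $y$.

Suppose that the atoms in the trap came from cells of the current cube, so that $\Theta\le V$ at all times. Let $\kappa$ be their planned number, with $yV/8k\le\kappa\le V$. Take a batch of $m$ untouched cells in the cube. Drive their listed transitions in turn, each with $H=H_t+H_1$ for a time $\tau$, where

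$$
H_1=\Omega\sum_x\big(\sigma_x^\dagger b_x+\text{h.c.}\big),\qquad\Omega=\eta\Delta,\qquad\tau=\frac{\pi}{2\Omega\sqrt{\kappa/V}} .
$$

Here $0<\eta\le1$. Sums now run over the batch, and $\sigma_x=0$ once the list of cell $x$ is exhausted.

Let $O_x$ be either $a_x\sigma_x^\dagger$ or $a_xZ_x\beta^\dagger$, with numbers $|a_x|\le1$. We claim that during a pulse, for any state,

$$
\Big|\,\Omega\int_0^t dt'\sum_x\langle O_xc_x\rangle\Big|\lesssim\eta V . \tag{8}
$$

Put $Q=\sum_xO_xq_x$. By Eq. (6),

$$
\sum_x\langle O_xc_x\rangle=i\frac{d\langle Q\rangle}{dt}+\sum_x\langle[H_1,O_x]q_x\rangle-\Omega\sum_{xx'}G_{xx'}\langle O_x\sigma_{x'}\rangle .
$$

The Cauchy–Schwarz inequality gives $|\langle Q\rangle|\le V/\Delta$ and bounds the last term by $\Omega m/\Delta$. For the middle term we use

$$
\begin{aligned}
[H_1,\sigma_x^\dagger]&=-\Omega Z_xb_x^\dagger,\\
[H_1,Z_x\beta^\dagger]&=2\Omega(\sigma_xb_x^\dagger-\sigma_x^\dagger b_x)\beta^\dagger+\frac\Omega VZ_x\sum_{x'}\sigma_{x'}^\dagger .
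\end{aligned}
$$

For a normalized state $\psi$ we have $\sum_x(\|b_x\psi\|^2+\|b_x^\dagger\psi\|^2)\le3V$, and $\beta$ has norm at most $\sqrt2$ on states with at most $V+1$ trap atoms. Hence $\sum_x\|[H_1,O_x]^\dagger\psi\|^2\lesssim\Omega^2V$. By Cauchy–Schwarz and Eq. (6), the middle term is $O(\Omega V/\Delta)$. Since $\Omega\tau\lesssim1$, Eq. (8) follows.

In particular, $d\langle C\rangle/dt=-2\Omega\,\mathrm{Im}\sum_x\langle\sigma_x^\dagger c_x\rangle$. Throughout a batch, therefore,

$$
\langle C\rangle\le\langle C\rangle_{\rm start}+O(\eta V). \tag{9}
$$

*Occupied trap: pulse error.* The full state commutes with the total atom number, so the reduced state of the trap commutes with $\Theta$. Earlier cells are never touched again, and the batch is independent of the trap. We may therefore condition on the initial value $\theta$ of $\Theta$ and on the initial configuration of the batch. Write $r=\theta/\kappa-1$ and $\nu=\theta/V$, and suppose for now that $|r|\le1/2$.

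At each step every cell has an intended configuration, obtained by applying the transpositions performed so far. Let $W$ be the expected number of cells that are not in it. Initially $W=0$. For a given pulse, set $a_x=1$ or $-1$ if the intended configuration is $e$ or $g$, and $a_x=0$ otherwise. Define

$$
Z=\sum_xa_xZ_x,\qquad Y=i\sum_xa_x(\sigma_x^\dagger\beta-\sigma_x\beta^\dagger).
$$

The exact equations of motion are

$$
\begin{aligned}
\frac{d\langle Z\rangle}{dt}&=-2\Omega\langle Y\rangle+4\Omega\,\mathrm{Im}\sum_xa_x\langle\sigma_x^\dagger c_x\rangle,\\
\frac{d\langle Y\rangle}{dt}&=\frac{2\Omega}{V}\langle ZK\rangle+\frac{2\Omega}{V}\,\mathrm{Re}\sum_{xx'}a_x\langle\sigma_x^\dagger\sigma_{x'}\rangle+2\Omega\,\mathrm{Re}\sum_xa_x\langle Z_x\beta^\dagger c_x\rangle .
\end{aligned}
$$

Throughout the batch $|K-\theta|\le km+C$, and the double sum is at most $m^2$ in modulus. So $\zeta=\langle Z\rangle+i\langle Y\rangle/\sqrt\nu$ rotates at frequency $2\Omega\sqrt\nu$, up to these errors and the terms controlled by Eq. (8). That bound survives multiplication by $e^{-2i\Omega\sqrt\nu\,t}$, by one more integration by parts. Using Eq. (9), we obtain

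$$
\zeta(\tau)=e^{i\alpha}\zeta(0)+O(\mathcal E),\qquad\alpha=\pi\sqrt{1+r},\qquad\mathcal E=\frac{m(m+\langle C\rangle_{\rm start})}{V}+\eta V .
$$

Populations outside $\{e,g\}$ are conserved, so the pulse changes $W$ by

$$
\tfrac12\big[\langle Z\rangle_0+\langle Z\rangle_\tau\big]=\tfrac12\Big[(1+\cos\alpha)\langle Z\rangle_0-\frac{\sin\alpha}{\sqrt\nu}\langle Y\rangle_0\Big]+O(\mathcal E).
$$

Now $1+\cos\alpha\le\pi^2r^2/2$ and $|\sin\alpha|\le\pi|r|$. Each term of $Y$ connects an intended configuration to a wrong one, so Cauchy–Schwarz gives $|\langle Y\rangle_0|\le2\sqrt{mW}$. After the pulse, $W$ is therefore at most $2W+O(mr^2+\mathcal E)$. After all $P$ pulses, $W\lesssim mr^2+\mathcal E$.

Let $\xi$ be the number of atoms that the batch gives to the trap, and let $\bar\xi=\sum_xy_x\ge ym$. Averaging over the configurations of the batch, at fixed $\theta$, gives

$$
|\langle\xi\rangle-\bar\xi|\le A_1(mr^2+\mathcal E),\qquad A_1\lesssim1 . \tag{10}
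$$

The error is quadratic in $r$. This is what makes the growth stable without feedback.

*Growing trap: accumulated error.* After the batch, the plan becomes $\kappa'=\kappa+\bar\xi$. The relative deviation changes by

$$
r'-r=\frac{\xi-\bar\xi-\bar\xi r}{\kappa'} .
$$

For every $\theta$ we have $|r|\lesssim1$ and $|\xi|\le km$, so $|r'-r|\lesssim m/V$. Set $r_0=\min(1/2,\,y/A_1)$ and

$$
F(r)=1-\big[\max(0,\,1-r^2/r_0^2)\big]^2 .
$$

The derivative $F'$ is Lipschitz, has the sign of $r$, and vanishes for $|r|\ge r_0$. For $|r|\le r_0$, the restoring term $-\bar\xi r$ dominates the term $A_1mr^2$ of Eq. (10). Taylor's formula, averaged over $\theta$, gives

$$
\langle F(r')\rangle\le\langle F(r)\rangle+O\Big(\frac{m(m+\langle C\rangle_{\rm start})}{V^2}+\eta\Big). \tag{11}
$$

We can now assemble the protocol. Take nested cubes of side $\ell_j=2^j\ell_0$ and volume $V_j$, for $j=0,\dots,J$, with $\ell_0$ a multiple of $k$. Seed the smallest cube by the slow sweep on the inverted transitions, and set $\kappa=\kappa_0$. By Eq. (7), $\langle F\rangle\lesssim1/V_0$.

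At stage $j\ge1$, double the trap. Then process the $m_j=7V_j/8k$ new cells in $B_j$ nearly equal batches, with

$$
B_j=\min\{m_j,\;B(J-j+1)^2\},\qquad\eta=B_j^{-2},
$$

where $B$ is a large integer. The condition $yV/8k\le\kappa\le V$ holds at every stage. By Eq. (9), during stage $j$

$$
\langle C\rangle\lesssim1+\sum_{i\le j}V_i/B_i .
$$

By Eq. (11), that stage raises $\langle F\rangle$ by $O(1/B_j+\max\langle C\rangle/V_j)$. The volumes grow geometrically, and $\sum_jB_j^{-1}\lesssim V_0^{-1}+B^{-1}$. At the end, both $\langle F\rangle$ and $\langle C\rangle/V_J$ are therefore $O(V_0^{-1}+B^{-1})$, whatever the number of stages. Since $r^2\lesssim F(r)$ on the accessible range,

$$
\Big\langle\Big|K-\sum_xy_x\Big|\Big\rangle+\langle C\rangle\lesssim\big(V_0^{-1}+B^{-1}\big)^{1/2}V_J+V_0, \tag{12}
$$

where the sum covers all cells of the largest cube.

Stage $j$ lasts $O(B_j^3\ell_j)$. The total time is thus

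$$
t_0+O\Big(B^3\ell_J\sum_{i\ge0}(i+1)^62^{-i}\Big)=t_0+O(B^3\ell_J). \tag{13}
$$

For any large $L$, we can choose $\ell_0$ in a fixed bounded range so that $\ell_J\le L$ and the largest cube omits at most a fraction $3k/\ell_0$ of the sites. The seed time $t_0$ is then bounded independently of $L$.

*Lattice-to-trap transfer: optimal yield.* If $K^\star\le\varepsilon M$, statement (b) holds with no protocol at all. Otherwise, we first make the cells alike.

Sort the sites of the largest cube into finitely many small bins according to their mean occupation and entropy. List them bin by bin and deal them cyclically to the cells. Each cell receives its average share of every bin to within one site. Any permutation of the sites of a cube of side $\ell$ can be made with at most $5\ell$ layers of nearest-neighbor swaps [18], so this takes time $O(L)$.

Choose the bins small, then $k$ large, then $\ell_0$ large. The mean number and entropy per site of every cell are then as close as we wish to $N/M$ and $S/M$. By Eq. (3), $\rho_d$ is uniformly continuous. Equation (4), with a smaller tolerance, now gives each cell a permutation with

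$$
y_x\ge k(K^\star/M-\varepsilon/2)\ge k\varepsilon/2 .
$$

By Eq. (5), each cell also has a transition with $p_e-p_g\ge\varepsilon/(2kD)$. The assumptions of the preceding sections hold with $y=\varepsilon/(2kD)$. Taking $\ell_0$ and $B$ large in Eqs. (12) and (13) proves (b).

The final orbital $\varphi$ is the ground state of an ordinary tight-binding box with reflecting walls, to which the trap can now be switched. Our pulse estimates used only $h\varphi=0$ and the gap $\Delta$. Using the ordinary box during the sweep and the pulses, with $\Delta=4/\ell^2$, gives the same yield in time $O(L^2)$.

*Lattice-to-trap transfer: minimal time.* To prove (c), we adapt the Lieb–Robinson argument for spin-boson lattices [19]. In this section, constants depend on $k$, $d$ and the bound on the couplings.

Divide the lattice into blocks $\Lambda$ of $R$ cells per side. Let $\Lambda^+$ consist of $\Lambda$ and the blocks touching it. Primed operators evolve with only those terms of Eq. (1) that lie inside $\Lambda^+$. Measure the differences $\delta O=O(t)-O'(t)$ in the norm

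$$
\|O\|_*=\|O(\mathcal N+M)^{-1/2}\|,
$$

where $\mathcal N$ is the total number operator. In this norm $b_\mu$ and $b_\mu^\dagger$ are bounded by one.

For each cell, let $\lambda$ be the column of operators of a Hermitian orthonormal basis. Its Heisenberg equation is $\dot\lambda=\mathsf F\lambda$. The entries of $\mathsf F$ are affine in $b_x$, $b_x^\dagger$ and the basis operators of adjacent cells. The structure constants are real and antisymmetric, so $\mathsf F$ is anti-Hermitian. Hence in

$$
\delta\dot\lambda=\mathsf F\,\delta\lambda+\delta\mathsf F\,\lambda'
$$

the first term does not change the norm of $\delta\lambda\,\psi$, for any vector $\psi$ with finitely many atoms. Because $\lambda'$ changes $\mathcal N$ by at most $k$, the second term is bounded in $\|\cdot\|_*$ by a constant times the nearby differences. The equations for $b_\mu$ and $b_\mu^\dagger$ are linear, with bounded coefficients.

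Let $\mathcal D_i$ be the largest difference among these operators at least $i$ cells inside $\Lambda^+$. Then $\mathcal D_0\le A_2$ and $\mathcal D_i(t)\le A_2\int_0^t\mathcal D_{i-1}$ for some constant $A_2$. With $R=\lceil e^2A_2t+\ln M\rceil$, iteration gives

$$
\mathcal D_R\le A_2\frac{(A_2t)^R}{R!}\le\frac{A_2}{M}.
$$

Fix an initial configuration $\psi$ and a normalized orbital $f=\sum_\Lambda f_\Lambda$, with annihilator $b(f)$. Replacing $b(f,t)\psi$ by $\sum_\Lambda b'(f_\Lambda,t)\psi$ costs at most $\sqrt{4M}\sqrt{2M}\,\mathcal D_R=O(1)$ in norm.

By number conservation in $\Lambda^+$, each vector in this sum has squared norm at most $27kR^3\|f_\Lambda\|^2$. It has one atom fewer than $\psi$ in $\Lambda^+$ and agrees with $\psi$ elsewhere. Vectors with disjoint $\Lambda^+$ are therefore orthogonal, and each $\Lambda^+$ meets at most 125 such sets. Thus $\|b(f,t)\psi\|^2=O(R^3)$. Averaging over $\psi$ proves (c).

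*Comparison with adiabatic release.* In both approaches, the yield is $N$ minus the number of atoms needed to carry the entropy. In Ref. [1] these atoms form a thermal cloud in the trap, so (a) does not apply, and each carries $s^\star$. Here each carries $\Gamma_d(\rho)/\rho$, which grows without bound as the lattice empties. As a result, $K^\star>0$ for every ensemble except those with uniform filling at most $d/(d+1)$ and all $d$ levels equally populated.

Since $\Gamma_d(\rho)/\rho$ decreases with $\rho$, we also have

$$
\frac{K^\star}{N}\ge1-\frac{s}{(1+1/d)\ln(d+1)} .
$$

The denominator exceeds the box value $1.284$ for every $d$, and the harmonic value $3.602$ for $d\ge32$. The table evaluates the condensate fractions for a flat lattice of filling $\bar n$ with all atoms in the ground level. The case $d=4$ uses only the first excited vibrational shell in addition.

| $\bar n$ | Box, Ref. [1] | Harmonic, Ref. [1] | Eq. (2), $d=1$ | Eq. (2), $d=4$ |
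|---|---|---|---|---|
| 0.05 | 0 | 0 | 0 | 0.31 |
| 0.5 | 0 | 0.62 | 0 | 0.66 |
| 0.6 | 0.13 | 0.69 | 0.33 | 0.73 |
| 0.8 | 0.51 | 0.83 | 0.75 | 0.86 |

Equations (7), (12) and (13) do not involve $d$. They therefore apply to the flat lattice of Ref. [1] with its full vibrational ladder, in which level $j$ has probability $\bar nw_j$ and $w_0$ is the largest weight. Three choices of cell are instructive.

With *one site per cell*, drive the transition from the ground level to the empty site. This is a one-body microwave or Raman coupling. It yields $\bar nw_0-(1-\bar n)$ atoms per site, so a BEC forms whenever

$$
\bar n\,(1+w_0)>1 .
$$

At $w_0=1$ the threshold filling drops from the box value $0.538$ of Ref. [1] to $1/2$. By Eq. (7), a single slow, spatially uniform sweep suffices if time is not a concern.

This protocol improves on release into a box for every ensemble that condenses there. Let $p$ be the largest probability on a site. The site entropy is at least the binary entropy of $p$ when $p\ge1/2$, and at least $-\ln p$ otherwise. In both cases $\bar ns\ge(1-p)\,2\ln2$. If $s<2\ln2$, it follows that $p>1-\bar n$, so $p=\bar nw_0$. The condensate fraction is then

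$$
1-\frac{1-p}{\bar n}\ge1-\frac{s}{2\ln2},\qquad 2\ln2=1.386\ldots
$$

With *two sites per cell*, drive the transition from two ground-level atoms to a single atom in level $j$ on the first site. This is a two-body coupling, with yield $\bar n^2w_0^2-\bar n(1-\bar n)w_j$ per cell. For large $j$ the yield is positive, so every flat ensemble with $\bar n>0$ produces a BEC.

With *large cells*, choose a finite set of configurations of total probability at least $1-1/k$. Exchange each nonempty member with its own one-atom configuration outside the set. At most two atoms per cell then remain on average, and the two-atom configurations supply an inverted transition. The condensate fraction approaches at least $1-2/(k\bar n)$, which is arbitrarily close to one for large $k$.

These results have limits. We neglect collisions involving trap atoms, so the relevant scattering lengths must be tuned close to zero. Reaching the optimum (2) requires transitions conditioned on a whole cell. The constant $A$ grows as $\varepsilon\to0$, and we have not optimized it. The gain in speed is therefore one of scaling: the time grows as $L$, whereas the measured spreading of coherence by collisions [20] implies a time growing as $L^2$.

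In summary, the largest pure condensate obtainable from a lattice of independently filled sites contains $N-M\rho_d(S/M)$ atoms, up to $o(M)$. Local Hamiltonian dynamics approaches this number to any fixed accuracy in a time of order $L$, and no local protocol forms a macroscopic condensate in a time of lower order. Entropy limits the size of the condensate but sets no critical value per particle for its formation.
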